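# Nuclearity and traces for indexed monoidal categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponto and Shulman proved that in an indexed symmetric monoidal category, the trace and the transfer of an endomorphism $\varphi$ of $A$ factor through an abstract Reidemeister trace, provided that $A$ is totally dualizable. We replace this hypothesis by a weaker condition on $\varphi$, total nuclearity. For local systems on spaces, the new condition is optimal: it holds if and only if the factorization holds for all twisted endomorphisms passing through $\varphi$, after every change of coefficients. In particular, total duality is characterized by the conclusion of the Ponto–Shulman theorem. We also show that ordinary dualizability suffices for all fiberwise self-maps over a space $B$ exactly when the components of $B$ are contractible.

## 1. Introduction

The Lefschetz number of a self-map of a finite complex is a sum of contributions from its fixed-point classes, and the Reidemeister trace keeps these contributions apart. Ponto and Shulman [PS] showed that this relationship is formal. Let $\mathscr C$ be a symmetric monoidal category indexed over a cartesian base $\mathbf S$. Each object $A$ of $\mathbf S$ has a linearization $\Sigma(A)$, and each $\varphi\colon A\to A$ has a shadow $\langle A_\varphi\rangle$, with maps
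$$\langle A_\varphi\rangle\longrightarrow \Sigma(A)\longrightarrow \mathbb 1 .$$
By [PS, Theorems 1.2 and 1.3], the transfer of $\varphi$ and the trace of $\Sigma(\varphi)$ lift to $\langle A_\varphi\rangle$ whenever the unit $I_A\in\mathscr C^A$ is *totally dualizable*.

The trace and the transfer are defined as soon as $\Sigma(A)$ is dualizable, so this hypothesis asks for more than the statement needs. Total duality, also called Costenoble–Waner duality, is studied in [MS, Cn]. It remains the hypothesis in later versions of the theorem, such as those for the free loop transfer [LM] and for $\infty$-categorical characters [CCRY]. There is also a refinement with a different target, coHochschild homology [KP]. In this paper we keep the target $\langle A_\varphi\rangle$ and determine what hypothesis is required.

The answer is a condition on the map. We call $\varphi$ *totally nuclear* if the canonical morphism $\varphi_!I_A\to I_A$ is of trace class in the bicategory associated to $\mathscr C$. This holds whenever $\varphi$ factors through a totally dualizable object.

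**Theorem 1.1.** *If $\Sigma(A)$ is dualizable and $\varphi\colon A\to A$ is totally nuclear, then the transfer of $\varphi$ factors as*
$$\mathbb 1\xrightarrow{\ \operatorname{tr}(\check\varphi)\ }\langle A_\varphi\rangle\longrightarrow\Sigma(A),$$
*and the trace of $\Sigma(\varphi)$ is the composite of $\operatorname{tr}(\check\varphi)$ with $\langle A_\varphi\rangle\to\mathbb 1$. If $I_A$ is totally dualizable, then every $\varphi$ is totally nuclear, and $\operatorname{tr}(\check\varphi)$ can be taken to be the total-duality trace of [PS].*

The definition is modeled on the thick morphisms of Stolz and Teichner [ST], and the result is an abstract counterpart of the Lefschetz theory of compact maps [GD]. Once the definition is in place, the proof is short.

As in [PS], this theorem is a special case of one about *twisted* endomorphisms $I_A\to I_A\odot P$. We say that $\varphi$ has the *factorization property* if the symmetric monoidal traces of all twisted endomorphisms that pass through $\varphi_!I_A$ lift to $\langle P\rangle$ (Definition 4.2). Nothing is asked of the lifts except that they exist. Our main result is a converse to the twisted theorem, for local systems on spaces. An *extension* of a coefficient category is a colimit-preserving symmetric monoidal functor out of it.

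**Theorem 1.2.** *Let $\mathcal V$ be a stable presentably symmetric monoidal $\infty$-category, and let $A$ be a space such that $\Sigma(A)\in\mathcal V$ is dualizable. A map $\varphi\colon A\to A$ has the factorization property in every extension of $\mathcal V$ if and only if it is totally nuclear over $\mathcal V$. In particular, $\mathrm{id}_A$ has this property if and only if $I_A$ is totally dualizable.*

The extension used in the proof is an infinite tensor product of diagram categories. For countable spaces, total duality is already detected by one-dimensional families. When $\mathcal V$ is the category of spectra, the next theorem involves only ordinary parametrized spectra.

**Theorem 1.3.** *Suppose in addition that the unit of $\mathcal V$ is compact and that $A$ is a countable CW complex. Then $I_A$ is totally dualizable if and only if $\mathrm{id}_A$ has the factorization property in $\operatorname{Fun}(B,\mathcal V)$ for every wedge of circles $B$.*

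One might still hope that, for actual self-maps, dualizability of $\Sigma(A)$ is enough. This is true in the basic topological examples, but false in families over every base with a noncontractible component.

**Theorem 1.4.** *Take coefficients in spectra or in chain complexes of abelian groups, and work fiberwise over a space $B$. The following are equivalent.*

1. *Every component of $B$ is contractible.*
2. *For every fibration $A\to B$ with $\Sigma(A)$ dualizable and every fiberwise self-map $\varphi$, the transfer of $\varphi$ lifts to $\langle A_\varphi\rangle$.*
3. *For every such $A$ and $\varphi$, the trace of $\Sigma(\varphi)$ lifts to $\langle A_\varphi\rangle$.*

Theorem 1.1 holds in the full generality of [PS], whereas the converses are proved only for local systems. We do not know whether wedges of circles suffice when $A$ is uncountable, or for maps other than the identity.

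The paper is organized as follows. We fix notation in §2. In §3 we introduce total nuclearity, prove Theorem 1.1, and show that the total-duality trace is the only natural refinement of the symmetric monoidal trace. Local systems and the factorization property are the subject of §4, and Theorem 1.4 is proved in §5. The longer arguments, for Theorems 1.2 and 1.3, are postponed to §6 and §7.

## 2. Shadows and total duality

In this section and the next, $\mathscr C$ is an $\mathbf S$-indexed symmetric monoidal category with indexed homotopy coproducts preserved by $\otimes$, in the sense of [PS, §3]. We write $\star$ for the terminal object of $\mathbf S$ and $\mathbb 1$ for the unit of $\mathscr C^\star$.

We recall what we need from [PS, §§5, 7, 8]. There is a bicategory whose 1-cells $A\nrightarrow B$ are the objects of $\mathscr C^{A\times B}$, with composition $\odot$ in diagrammatic order and units $U_A$. It has a shadow $\langle P\rangle=(\pi_A)_!\Delta_A^*P$, with cyclic isomorphisms $\theta\colon\langle X\odot Y\rangle\cong\langle Y\odot X\rangle$. On 1-cells $\star\nrightarrow\star$, composition is $\otimes$, the shadow is the identity, and $\theta$ is the symmetry. We suppress associativity and unit constraints, and often omit whiskering from the labels of arrows.

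We always regard $M\in\mathscr C^A$ as a 1-cell $\star\nrightarrow A$. It is **totally dualizable** if this 1-cell has a right dual $M^\bigstar$. We write $I$ for $I_A$ regarded in this way, and $\widehat I$ for $I_A$ regarded as a 1-cell $A\nrightarrow\star$. There are 2-cells
$$\eta\colon U_A\to\widehat I\odot I,\qquad \varepsilon\colon I\odot\widehat I=\Sigma(A)\to\mathbb 1$$
satisfying the triangle identities. Moreover $(\pi_A)_!M\cong M\odot\widehat I$ and $\varphi^*M\cong M\odot A_\varphi$, where $A_\varphi$ is a base change object.

Let $Q,R\in\mathscr C^\star$ and $P\in\mathscr C^{A\times A}$. A 2-cell $\xi\colon P\odot\widehat I\to\widehat I\odot R$ has a trace
$$\operatorname{tr}(\xi)\colon\ \langle P\rangle\xrightarrow{\eta}\langle P\odot\widehat I\odot I\rangle\xrightarrow{\xi}\langle\widehat I\odot R\odot I\rangle\xrightarrow{\theta}I\odot\widehat I\odot R\xrightarrow{\varepsilon}R. \tag{2.1}$$
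Given a twisted endomorphism $f\colon Q\odot M\to M\odot P$, we put
$$\xi*f=(M\odot\xi)(f\odot\widehat I)\colon\ Q\otimes(\pi_A)_!M\to(\pi_A)_!M\otimes R .$$
The general comparison theorem of [PS, §8] says that if $M$ is totally dualizable, then $\operatorname{tr}(\xi*f)=\operatorname{tr}(\xi)\circ\operatorname{tr}(f)$.

For $\varphi\colon A\to A$, let $\check\varphi\colon I\to I\odot A_\varphi$ be the isomorphism $I\cong\varphi^*I$. There are 2-cells $\xi_\varphi$ and $\zeta_\varphi$, with $P=A_\varphi$ and with $R=\mathbb 1$ and $R=\Sigma(A)$ respectively, such that
$$\xi_\varphi*\check\varphi=\Sigma(\varphi),\qquad \zeta_\varphi*\check\varphi=\Sigma(\Delta_A\circ\varphi). \tag{2.2}$$
These identities are proved in [PS, §12], without using dualizability. The trace of $\Sigma(\Delta_A\circ\varphi)$ is the **transfer** of $\varphi$. The maps from $\langle A_\varphi\rangle$ to $\mathbb 1$ and to $\Sigma(A)$ in the introduction are $\operatorname{tr}(\xi_\varphi)$ and $\operatorname{tr}(\zeta_\varphi)$.

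Our converses rest on one family of coefficients $P$ for which $\operatorname{tr}(\xi)$ loses no information. For a 1-cell $N\colon A\nrightarrow\star$, take $P=N\odot I$ and $R=I\odot N$, and define
$$\xi_N\colon\ N\odot I\odot\widehat I\xrightarrow{\varepsilon}N\xrightarrow{\eta}\widehat I\odot I\odot N .$$

**Lemma 2.3.** *The map $\operatorname{tr}(\xi_N)$ is the isomorphism $\theta\colon\langle N\odot I\rangle\to I\odot N$. If $\Sigma(A)$ is dualizable, then $\operatorname{tr}(\xi_N*(y\odot I))=y$ for every $y\colon\mathbb 1\to I\odot N$.*

*Proof.* Substitute $\xi_N$ into (2.1). The first $\eta$ cancels the first $\varepsilon$ by a triangle identity. After the second $\eta$ is moved past $\theta$ by naturality, it cancels the second $\varepsilon$. Only $\theta$ remains.

The map $\xi_N*(y\odot I)$ is the composite of $\varepsilon\colon\Sigma(A)\to\mathbb 1$ with $(I\odot\eta\odot N)y\colon\mathbb 1\to\Sigma(A)\otimes R$. By cyclicity its trace is $(\varepsilon\otimes R)(I\odot\eta\odot N)y$, which equals $y$. ∎

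## 3. Total nuclearity

**Definition 3.1.** A morphism $u\colon M'\to M$ in $\mathscr C^A$ is **totally nuclear** if there are a 1-cell $N\colon A\nrightarrow\star$ and 2-cells
$$c\colon\mathbb 1\to M\odot N,\qquad e\colon N\odot M'\to U_A$$
such that $u=(M\odot e)(c\odot M')$. We call $(c,e)$ a **witness** for $u$. An endomorphism $\varphi$ of $A$ is totally nuclear if the adjunct $u_\varphi\colon\varphi_!I\to I$ of the isomorphism $I\cong\varphi^*I$ is totally nuclear.

The identity of a totally dualizable object is totally nuclear, with the coevaluation and evaluation as witness. Composing a totally nuclear morphism with any morphism, on either side, gives a totally nuclear morphism. Thus every morphism that factors through a totally dualizable object is totally nuclear.

A witness assigns to each $g\colon Q\odot M\to M'\odot P$ a trace
$$\operatorname{tr}_{c,e}(g)\colon\ Q\xrightarrow{c}Q\odot M\odot N\xrightarrow{g}M'\odot P\odot N\xrightarrow{\theta}\langle N\odot M'\odot P\rangle\xrightarrow{e}\langle P\rangle .$$
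As in [ST], we do not claim that this is independent of the witness. If $M$ is totally dualizable, we may take $c$ to be its coevaluation and $e$ to be $M^\bigstar\odot u$ followed by its evaluation. Then $\operatorname{tr}_{c,e}(g)$ is the bicategorical trace of $(u\odot P)g$.

**Theorem 3.2.** *Suppose that $(\pi_A)_!M$ is dualizable and that $(c,e)$ is a witness for $u\colon M'\to M$. For all $g\colon Q\odot M\to M'\odot P$ and $\xi\colon P\odot\widehat I\to\widehat I\odot R$, we have*
$$\operatorname{tr}\big(\xi*((u\odot P)g)\big)=\operatorname{tr}(\xi)\circ\operatorname{tr}_{c,e}(g).$$

*Proof.* Put $X=M\odot\widehat I$, $X'=M'\odot\widehat I$ and $Y=I\odot N$, and define
$$c'=(M\odot\eta\odot N)c\colon\mathbb 1\to X\otimes Y,\qquad e'=\varepsilon(I\odot e\odot\widehat I)\colon Y\otimes X'\to\mathbb 1 .$$
A triangle identity for $\eta$ and $\varepsilon$ gives $(X\otimes e')(c'\otimes X')=u\odot\widehat I$. Let $h=(M'\odot\xi)(g\odot\widehat I)$, so that $\xi*((u\odot P)g)=(u\odot\widehat I\odot R)h$. We show that both sides of the equation are equal to
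$$Q\xrightarrow{c'}Q\otimes X\otimes Y\xrightarrow{h}X'\otimes R\otimes Y\cong Y\otimes X'\otimes R\xrightarrow{e'}R. \tag{3.3}$$

Expand the right side using (2.1). By interchange and naturality of $\theta$, we may perform $e$ after the second occurrence of $\theta$, and perform $\eta$ and $\xi$ before the first. The two occurrences of $\theta$ are then adjacent. By the associativity axiom for shadows, their composite is the symmetry that moves $I\odot N$ to the front. Since $\eta$ and $g$ act on different factors, the result is (3.3).

For the left side, write $c'=(X\otimes b)\operatorname{coev}_X$ with $b\colon X^\bigstar\to Y$, which is possible because $X$ is dualizable. Then
$$e'(b\otimes X')=\operatorname{ev}_X\big(X^\bigstar\otimes(u\odot\widehat I)\big).$$
Substituting these two formulas into (3.3) gives the definition of the trace of $(u\odot\widehat I\odot R)h$. ∎

*Proof of Theorem 1.1.* Let $g\colon I\to\varphi^*\varphi_!I\cong\varphi_!I\odot A_\varphi$ be the unit of the adjunction. By the definition of $u_\varphi$, we have $(u_\varphi\odot A_\varphi)g=\check\varphi$. Choose a witness for $u_\varphi$, put $\operatorname{tr}(\check\varphi)=\operatorname{tr}_{c,e}(g)$, and apply Theorem 3.2 together with (2.2). The last assertion was noted before Theorem 3.2. ∎

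**Example 3.4.** For set-indexed families of abelian groups, an endofunction $\varphi$ is totally nuclear exactly when its image is finite. The trace $\operatorname{tr}(\check\varphi)$ is then the formal sum of its fixed points.

**Example 3.5.** Suppose that $\varphi$ factors through $j\colon X\to A$, with $I_X$ totally dualizable. Then $u_\varphi$ factors through $j_!I_X$. This object is a composite of $I_X$ with a right dualizable base change object, so it is totally dualizable. Hence $\varphi$ is totally nuclear.

For parametrized spectra, let $A$ be the wedge of a finite complex with the classifying space of an acyclic group that is not finitely generated. Then $\Sigma(A)$ is dualizable and $I_A$ is not totally dualizable. Theorem 1.1 applies to every self-map whose image lies in a finite subcomplex.

We end this section with a uniqueness statement. Assume that $\Sigma(A)$ is dualizable, and let $\mathcal P$ be a full subcategory of $\mathscr C^{A\times A}$. A **natural refinement** on $\mathcal P$ is a family of functions
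$$\Theta\colon\operatorname{Hom}(I,I\odot P)\to\operatorname{Hom}(\mathbb 1,\langle P\rangle),$$
natural in $P\in\mathcal P$, such that $\operatorname{tr}(\xi)\circ\Theta(f)=\operatorname{tr}(\xi*f)$ for all $f$ and $\xi$.

**Proposition 3.6.** *If $\Theta$ is a natural refinement and $N\odot I\in\mathcal P$, then $\theta\circ\Theta(y\odot I)=y$ for every $y\colon\mathbb 1\to I\odot N$. If $I$ is totally dualizable, then the bicategorical trace is the only natural refinement on $\mathscr C^{A\times A}$.*

*Proof.* For the first statement, take $\xi=\xi_N$ and use Lemma 2.3. For the second, the bicategorical trace is a natural refinement by Theorem 3.2. Every $f\colon I\to I\odot P$ is the image of $\operatorname{coev}\odot I$ under its mate $I^\bigstar\odot I\to P$. So $\Theta(f)$ is determined by naturality and the first statement. ∎

## 4. Change of coefficients

By a **coefficient category** we mean a stable presentably symmetric monoidal $\infty$-category $\mathcal V$. It defines an indexed symmetric monoidal category $X\mapsto\operatorname{Ho}\operatorname{Fun}(X,\mathcal V)$ over spaces. Spectra give the parametrized spectra of [MS], and the derived category of $\mathbb Z$ gives the chain complex example of [PS]. Composition and shadows are computed by colimits:
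$$(X\odot Y)(a,c)=\operatorname{colim}_b X(a,b)\otimes Y(b,c),\qquad\langle P\rangle=\operatorname{colim}_aP(a,a).$$
We use these as functors of $\infty$-categories, where they preserve colimits in each variable. An **extension** of $\mathcal V$ is a coefficient category $\mathcal V'$ with a colimit-preserving symmetric monoidal functor $\mathcal V\to\mathcal V'$. It preserves all the structure of §§2–3. An example is $\operatorname{Fun}(B,\mathcal V)$, for a space $B$.

For $M,X\in\operatorname{Fun}(A,\mathcal V)$, define $[M,X]\in\mathcal V$ and $DM\colon A\nrightarrow\star$ by
$$\operatorname{Map}(Q,[M,X])\simeq\operatorname{Map}(Q\odot M,X),\qquad\operatorname{Map}(N,DM)\simeq\operatorname{Map}(N\odot M,U_A).$$
There is a natural map $X\odot DM\to[M,X]$. The following facts are standard; compare [MS, Chapter 16].

**Lemma 4.1.**

1. *A map $u\colon M'\to M$ is totally nuclear if and only if the corresponding map $\mathbb 1\to[M',M]$ lifts to $M\odot DM'$.*
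2. *An object is totally dualizable if and only if its identity is totally nuclear.*
3. *The map $X\odot DM\to[M,X]$ is an equivalence if $X$ or $M$ is totally dualizable. If $K$ is totally dualizable, then $\operatorname{Map}(DK\odot X,P)\simeq\operatorname{Map}(X,K\odot P)$ and $\langle DK\odot X\rangle\simeq[K,X]$.*
4. *If $j\colon F\to A$ is a map from a finite complex, then $j_!I_F$ is totally dualizable.*

*Proof.* Part (1) holds because the 2-cell $e$ of a witness is the same as a map $N\to DM'$. For (2), a lift $\mathbb 1\to M\odot DM$ of the identity satisfies one triangle identity by assumption. The other follows because a map into $DM$ is determined by its composite with the evaluation. Part (3) follows by taking mates.

By (1)–(3), an object $X$ is totally dualizable exactly when $X\odot DM\to[M,X]$ is an equivalence for every $M$. Such objects are closed under finite colimits. When $F$ is a point, $j_!I_F$ is a right dualizable base change object, and (4) follows. ∎

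**Definition 4.2.** Suppose that $\Sigma(A)$ is dualizable in $\mathcal V$. A map $\varphi\colon A\to A$ has the **factorization property** in $\mathcal V$ if, for all $Q,R\in\mathcal V$, all $P\in\operatorname{Fun}(A\times A,\mathcal V)$, and all
$$g\colon Q\odot I\to\varphi_!I\odot P,\qquad\xi\colon P\odot\widehat I\to\widehat I\odot R,$$
the trace of $\xi*((u_\varphi\odot P)g)$ factors through $\operatorname{tr}(\xi)\colon\langle P\rangle\to R$.

For $\varphi=\mathrm{id}_A$, this is the conclusion of the comparison theorem of [PS, §8] for $M=I$, with the lift left unspecified. For any $\varphi$, it includes the factorizations of Theorem 1.1. Extensions preserve witnesses, so Theorem 3.2 shows that a totally nuclear map has the factorization property in every extension. This is the easy implication in Theorems 1.2 and 1.3.

**Example 4.3.** Suppose that the unit of $\mathcal V$ is compact. By Lemma 4.1,
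$$I\odot D(\varphi_!I)\simeq\operatorname{colim}_F\,[\varphi_!I,\,j_!I_F],$$
where $j\colon F\to A$ runs over the finite subcomplexes. Thus $\varphi$ is totally nuclear exactly when $u_\varphi$ factors through some $j_!I_F$. In this case Theorem 1.2 says that the factorization property in all extensions is equivalent to $\varphi$ being a compact map in this stable sense.

**Example 4.4.** Let $G$ be a countable group whose total integral homology is finitely generated. With coefficients in chain complexes, $I_{BG}$ is totally dualizable exactly when $G$ is of type FP [PS, §8]. By Theorem 1.3, this holds if and only if $\mathrm{id}_{BG}$ has the factorization property over every wedge of circles.

## 5. Families of self-maps

Here $\mathcal V$ is spectra or the derived category of $\mathbb Z$. The base category consists of fibrations over $B$, and the fiber category over $X\to B$ is $\operatorname{Ho}\operatorname{Fun}(X,\mathcal V)$. As in [PS, §8], we have $\langle A_\varphi\rangle\simeq\Sigma(\mathcal L^B_\varphi A)$, where $\mathcal L^B_\varphi A$ is the space of paths in a fiber from a point $a$ to $\varphi(a)$. The maps to $\Sigma(A)$ and $\mathbb 1$ are induced by $\mathcal L^B_\varphi A\to A\to B$. We write $\mathcal L_\varphi A$ for the space of all paths in $A$ from a point to its image.

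We use two classical results. Every connected space $B$ receives a map $BG\to B$ with acyclic homotopy fiber, for some discrete group $G$ [KT]. Every group embeds in an acyclic group [BDH]. We combine these with the shift on a restricted product of groups, which is a familiar source of examples in the theory of twisted conjugacy; see [FTZ, §7].

*Proof of Theorem 1.4.* (1)⇒(2). We may assume that $B$ is a point. Then $\operatorname{Hom}(\mathbb 1,\Sigma(X))=\mathbb Z[\pi_0X]$ for every space $X$. The coefficient in the transfer of a component $C\subseteq A$ is the trace of
$$\Sigma(C)\to\Sigma(A)\xrightarrow{\Sigma(\varphi)}\Sigma(A)\to\Sigma(C).$$
This vanishes unless $\varphi(C)\subseteq C$, and in that case $C$ lies in the image of $\pi_0\mathcal L_\varphi A\to\pi_0A$. Hence the transfer lifts.

(2)⇒(3). Compose with $\Sigma(A)\to\mathbb 1$.

(3)⇒(1). Using empty fibers over the other components, we may assume that $B$ is connected. Choose $BG\to B$ with acyclic homotopy fiber, and an acyclic group $H\supseteq G$. The restricted product $T=\bigoplus_{i\ge0}H$ is acyclic, by the Künneth theorem and passage to the colimit. Define an endomorphism of $G\times T$ by
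$$\psi(g;h_0,h_1,\dots)=(g;g,h_0,h_1,\dots).$$
Let $A\to B$ be the composite $B(G\times T)\to BG\to B$, made into a fibration, and let $\varphi$ be the fiberwise map induced by $\psi$. The fibers are acyclic, so $\Sigma(A)\to\mathbb 1$ is an equivalence. Hence $\Sigma(A)$ is dualizable and the trace of $\Sigma(\varphi)$ is the identity of $\mathbb 1$.

The space $\mathcal L_\varphi A$ is equivalent to a groupoid whose objects are the elements $\gamma\in G\times T$. The automorphisms of $\gamma$ are the elements $x$ with $\psi(x)=\gamma x\gamma^{-1}$. If $x=(g;h_0,h_1,\dots)$ is such an element, then $g$ is conjugate to $h_0$ in $H$, and each $h_i$ is conjugate to $h_{i+1}$. Since $h_i=1$ for large $i$, we get $x=1$. Thus $\mathcal L_\varphi A$ is homotopy discrete.

The map $\mathcal L^B_\varphi A\to B$ factors through $\mathcal L_\varphi A$. Therefore (3) makes the constant local system $\mathbb 1$ on $B$ a retract of a sum of local systems $b_!\mathbb 1$, for points $b\in B$. Tensor with a local system $V$ of abelian groups and take the colimit over $B$. This shows that $H_n(B;V)=0$ for all $n>0$.

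Taking $V=\mathbb Z[\pi_1B/C]$ and $n=1$ shows that every cyclic subgroup $C\subseteq\pi_1B$ is trivial. Taking $V=\mathbb Z$ then shows that $B$ is contractible. ∎

**Example 5.1.** For $B=S^1$, take $G=\mathbb Z$. The construction gives a loop of self-maps of the acyclic space $BT$, each with Lefschetz number $1$. Going around the loop permutes the fixed-point classes freely, so no invariant finite combination of classes has coefficient sum $1$. Thus, although a lift exists for each individual map, these lifts cannot be chosen continuously.

## 6. Proofs for change of coefficients

In this section we prove the remaining implication of Theorem 1.2. The idea is to adjoin a generic twisted endomorphism, in which the support of the image of each finite subcomplex is an independent variable. A lift of its trace can involve only finitely many of these variables, and it must be compatible with all their values. This forces $u_\varphi$ to be totally nuclear.

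We may assume that $A$ is a CW complex. Write $M'=\varphi_!I$ and $u=u_\varphi$. Let $\Lambda$ be the poset of finite subcomplexes of $A$, including $\varnothing$. It is directed, and each element has finitely many predecessors. For $\lambda\in\Lambda$, let $L_\lambda$ be the pushforward to $A$ of the unit on $\lambda$, and let $K_\lambda=\varphi_!L_\lambda$. These objects are totally dualizable by Lemma 4.1(4), and
$$I=\operatorname{colim}_\lambda L_\lambda,\qquad M'=\operatorname{colim}_\kappa K_\kappa .$$

We first construct the extension. Let $J_\lambda$ be the poset of order-preserving maps $\alpha\colon\Lambda_{\le\lambda}\to\Lambda$, ordered pointwise. It is directed, and $J_\varnothing=\Lambda$. Put
$$\mathcal V_\lambda=\operatorname{Fun}(J_\lambda^{\mathrm{op}},\mathcal V),$$
with the pointwise tensor product. For $\lambda\le\mu$, the restriction map $r\colon J_\mu\to J_\lambda$ induces an extension $r^*\colon\mathcal V_\lambda\to\mathcal V_\mu$, with right adjoint $r_*$.

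Fix $\alpha\in J_\lambda$. Given $\beta\in J_\mu$ with $r\beta\le\alpha$, and given $\kappa\in\Lambda$, define
$$\beta^+(\nu)=\begin{cases}\alpha(\nu)&\text{if }\nu\le\lambda,\\ \beta(\nu)\cup\alpha(\lambda)\cup\kappa&\text{otherwise.}\end{cases}$$
Then $\beta^+$ is order-preserving, $\beta^+\ge\beta$, and $r\beta^+=\alpha$. Hence the directed poset $r^{-1}(\alpha)$ is cofinal in $\{\beta:r\beta\le\alpha\}$. Likewise, for each $\nu\le\mu$ with $\nu\not\le\lambda$, the map $\beta\mapsto\beta(\nu)$ from $r^{-1}(\alpha)$ to $\Lambda$ is cofinal. It follows that
$$(r_*Y)(\alpha)=\lim_{\beta\in r^{-1}(\alpha)}Y(\beta),\qquad r_*r^*\simeq\mathrm{id}, \tag{6.1}$$
and that, for any $F\colon\Lambda^{\mathrm{op}}\to\mathcal V$ and any such $\nu$,
$$r_*\big(\beta\mapsto F(\beta(\nu))\big)\ \text{ is constant with value }\ \lim\nolimits_\kappa F(\kappa). \tag{6.2}$$

Let $\mathcal V'=\operatorname{colim}_\lambda\mathcal V_\lambda$, formed in presentably symmetric monoidal $\infty$-categories, with structure functors $i_\lambda$. This is a filtered colimit, so its underlying $\infty$-category is the limit of the $\mathcal V_\lambda$ along the functors $r_*$ ([HA, 3.2.3.2] and [HTT, 5.5.3.4, 5.5.3.18]). In particular $\mathcal V'$ is stable, and so it is an extension of $\mathcal V$. Let $\Gamma\colon\mathcal V'\to\mathcal V$ be the right adjoint of $\mathcal V\to\mathcal V'$.

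We describe objects of $\mathcal V'$ as follows. Order the pairs $(\lambda,\alpha)$ with $\alpha\in J_\lambda$ by setting $(\lambda,\alpha)\le(\mu,\beta)$ when $\lambda\le\mu$ and $r\beta\le\alpha$. A **system** is a functor $Z$ from this poset to $\mathcal V$. Equivalently, it consists of objects $Z_\lambda\in\mathcal V_\lambda$ and coherent maps $r^*Z_\lambda\to Z_\mu$. Its **realization** is
$$|Z|=\operatorname{colim}_\lambda i_\lambda Z_\lambda\in\mathcal V'.$$
We use the same notation for systems of 1-cells. Realization is exact, and it commutes with shadows and with composition by 1-cells defined over $\mathcal V$.

Call $Z$ **matching** if all the adjoint maps $Z_\lambda\to r_*Z_\mu$ are equivalences. Then $Z$ is itself an object of the limit $\mathcal V'$, and $|Z|$ is that object. Hence $\Gamma|Z|=\lim_\alpha Z(\lambda,\alpha)$ for every $\lambda$. By (6.1), any system that depends only on $\alpha(\varnothing)$ is matching.

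For an arbitrary system $Z$, let $H_\lambda=\lim_\alpha Z(\lambda,\alpha)$. These objects form a system $H$, independent of $\alpha$, with a map $H\to Z$. The realization $|H|$ is the image in $\mathcal V'$ of $\operatorname{colim}_\lambda H_\lambda$. Since constant systems are matching, $\Gamma|H|=\operatorname{colim}_\lambda H_\lambda$. We obtain a natural map
$$\gamma_Z\colon\operatorname{colim}_\lambda\lim\nolimits_\alpha Z(\lambda,\alpha)\longrightarrow\Gamma|Z| .$$

**Lemma 6.3.** *Suppose that for all $\lambda\le\mu$, the cofiber of $Z_\lambda\to r_*Z_\mu$ sends every morphism of $J_\lambda$ to an equivalence. Then $\gamma_Z$ is an equivalence.*

*Proof.* Let $C$ be this cofiber. Its limit is the cofiber of $H_\lambda\to H_\mu$. Since $J_\lambda$ is directed, the map $\lim C\to C(\alpha)$ is an equivalence for each $\alpha$. Thus the square
$$\begin{array}{ccc}H_\lambda&\longrightarrow&Z(\lambda,\alpha)\\ \downarrow&&\downarrow\\ H_\mu&\longrightarrow&(r_*Z_\mu)(\alpha)\end{array}$$
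is a pushout. By (6.1), this says that the cofiber $Z/H$ is matching. Therefore
$$\Gamma|Z/H|=\lim\nolimits_\alpha(Z/H)(\lambda,\alpha)=0,$$
and the claim follows from exactness of $\Gamma$. ∎

Next we construct the twisted endomorphism. For $X\in\operatorname{Fun}(A\times A,\mathcal V)$, consider the space
$$\operatorname{Nat}_{\nu\le\lambda}\big(L_\nu,\ K_{\alpha(\nu)}\odot X\big)$$
of natural transformations between diagrams indexed by $\Lambda_{\le\lambda}$. By Lemma 4.1(3), it is a finite limit of corepresentable functors of $X$. So it is corepresented by an object $\mathbf P(\lambda,\alpha)$. It is contravariant in $(\lambda,\alpha)$, so $\mathbf P$ is a system.

**Lemma 6.4.** *The system $Z=\langle\mathbf P\rangle$ satisfies the hypothesis of Lemma 6.3.*

*Proof.* Pass from $\Lambda_{\le\lambda}$ to $\Lambda_{\le\mu}$ by adding one element at a time, each after all of its predecessors. Put $\partial L_\nu=\operatorname{colim}_{\nu'<\nu}L_{\nu'}$. Adding $\nu$ changes the space of natural transformations by a pullback along
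$$\operatorname{Map}(L_\nu,K_{\beta(\nu)}\odot X)\to\operatorname{Map}(\partial L_\nu,K_{\beta(\nu)}\odot X).$$
Hence the cofiber of $\mathbf P(\lambda,r\beta)\to\mathbf P(\mu,\beta)$ has a finite filtration, natural in $\beta$, with quotients $DK_{\beta(\nu)}\odot(L_\nu/\partial L_\nu)$. Here $\nu\le\mu$ and $\nu\not\le\lambda$.

Taking shadows, the cofiber of $r^*Z_\lambda\to Z_\mu$ is a finite iterated extension of the diagrams
$$\beta\mapsto[K_{\beta(\nu)},L_\nu/\partial L_\nu].$$
Now apply $r_*$. By (6.1) we obtain the cofiber of $Z_\lambda\to r_*Z_\mu$, and by (6.2) each quotient becomes constant. Diagrams that invert all morphisms are closed under extensions, so we are done. ∎

*Proof of Theorem 1.2.* Suppose that $\varphi$ has the factorization property in $\mathcal V'$. There are maps
$$\operatorname{Map}(L_\lambda,K_{\alpha(\varnothing)}\odot X)\to\operatorname{Nat}_{\nu\le\lambda}(L_\nu,K_{\alpha(\nu)}\odot X)\to\operatorname{Map}(L_\lambda,M'\odot X),$$
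natural in $X$ and $(\lambda,\alpha)$. The first composes with $L_\nu\to L_\lambda$ and $K_{\alpha(\varnothing)}\to K_{\alpha(\nu)}$. The second composes with $K_{\alpha(\nu)}\to M'$ and takes the component at $\lambda$. Their composite is induced by $K_{\alpha(\varnothing)}\to M'$. By the Yoneda lemma, they give maps of systems
$$\rho\colon\mathbf P(\lambda,\alpha)\to DK_{\alpha(\varnothing)}\odot L_\lambda,\qquad g\colon L_\lambda\to M'\odot\mathbf P(\lambda,\alpha).$$

Put $P=|\mathbf P|$ and $N=i_\varnothing(\kappa\mapsto DK_\kappa)$. Realizing, we obtain 2-cells over $\mathcal V'$
$$\rho\colon P\to N\odot I,\qquad g\colon I\to M'\odot P .$$
Let $f=(u\odot P)g$. Our description of the composite above shows that
$$(I\odot\rho)f=y\odot I,$$
where $y\colon\mathbb 1\to I\odot N$ is given by the compatible maps $K_\kappa\to M'\xrightarrow{u}I$. The object $I\odot N$ is the realization of the matching system $[K_{\alpha(\varnothing)},I]$. Therefore
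$$\Gamma(I\odot N)=\lim\nolimits_\kappa[K_\kappa,I]=[M',I],$$
and under this identification $y$ corresponds to $u$.

Now take $\xi=\xi_N\circ(\rho\odot\widehat I)$. Then $\xi*f=\xi_N*(y\odot I)$, so Lemma 2.3 gives
$$\operatorname{tr}(\xi*f)=y,\qquad\operatorname{tr}(\xi)=\theta\circ\langle\rho\rangle .$$
By the factorization property, $u\colon\mathbb 1\to[M',I]$ lifts to $\Gamma\langle P\rangle=\Gamma|Z|$. By Lemmas 6.3 and 6.4, it lifts further to $\operatorname{colim}_\lambda\lim_\alpha Z(\lambda,\alpha)$.

The map $\theta\circ\langle\rho\rangle$ is the realization of the composite of systems
$$Z(\lambda,\alpha)\to[K_{\alpha(\varnothing)},L_\lambda]\to[K_{\alpha(\varnothing)},I].$$
By naturality of $\gamma$, the map $u$ therefore lifts to
$$\operatorname{colim}_\lambda\lim\nolimits_\alpha[K_{\alpha(\varnothing)},L_\lambda]\simeq\operatorname{colim}_\lambda[M',L_\lambda]\simeq\operatorname{colim}_\lambda L_\lambda\odot DM'\simeq I\odot DM',$$
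where the middle equivalence is Lemma 4.1(3). By Lemma 4.1(1), $u$ is totally nuclear. The statement about $\mathrm{id}_A$ follows from Lemma 4.1(2). ∎

## 7. Proofs for families over graphs

Assume that the unit of $\mathcal V$ is compact, that $A$ is a countable CW complex with $\Sigma(A)$ dualizable, and that $\mathrm{id}_A$ has the factorization property in $\operatorname{Fun}(B,\mathcal V)$ for every wedge of circles $B$. We must show that $I$ is totally dualizable. The first step is to see that lifts in families produce natural lifts.

**Lemma 7.1.** *Every small full subcategory $\mathcal P$ of $\operatorname{Ho}\operatorname{Fun}(A\times A,\mathcal V)$ has a natural refinement.*

*Proof.* Let $\Omega_0$ be the sum of the objects of $\mathcal P$, and let $\Omega=\Omega_0\oplus\Omega_0$. Let $B$ have one circle for each homotopy class of automorphisms of $\Omega$, and let $\widetilde P$ be the family over $B$ with fiber $\Omega$ and these monodromies. Working fiberwise over $B$, put
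$$Q=[I,I\odot\widetilde P],\qquad R=I\odot\widetilde P\odot\widehat I,\qquad\widetilde\xi=\eta\odot\widetilde P\odot\widehat I,$$
and let $g\colon Q\odot I\to I\odot\widetilde P$ be the evaluation. The factorization property gives a map $Q\to\langle\widetilde P\rangle$. On the fiber over the base point, it induces an additive function
$$\Theta\colon\operatorname{Hom}(I,I\odot\Omega)\to\operatorname{Hom}(\mathbb 1,\langle\Omega\rangle)$$
that commutes with all automorphisms of $\Omega$.

We have $\operatorname{tr}(\xi)\Theta(f)=\operatorname{tr}(\xi*f)$ for $\xi=\widetilde\xi$. By adjunction, any other $\xi$ on $\Omega$ is obtained from $\widetilde\xi$ by composing with a map out of $R$. So the identity holds for every $\xi$.

The $2\times2$ matrices with a single nonzero entry, placed off the diagonal, generate the ring $\operatorname{End}(\Omega)$. Each of them is a difference of two automorphisms. Thus $\Theta$ commutes with all endomorphisms of $\Omega$.

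For $P\in\mathcal P$, choose an inclusion $i\colon P\to\Omega$ with retraction $p$, and send $f$ to $\langle p\rangle\Theta((I\odot i)f)$. These functions are natural, because a map $a\colon P\to P'$ gives the endomorphism $i'ap$ of $\Omega$. They satisfy the required identity, as one sees by using the 2-cell $\xi\circ(p\odot\widehat I)$ on $\Omega$. ∎

Exhaust $A$ by a sequence of finite subcomplexes. This writes $I$ as the colimit of totally dualizable objects $L_0\to L_1\to\cdots$, with maps $\ell_n\colon L_n\to I$. Each $L_n$ is compact, by Lemma 4.1(3) and compactness of the unit. Write $t_{mn}\colon L_m\to L_n$ for the structure maps. Equalities below are in the homotopy category.

**Lemma 7.2.** *For each $m$ there is an $n\ge m$ with the following property: for every $l\ge m$, there is a map $s\colon L_l\to L_n$ with $s\,t_{ml}=t_{mn}$ and $\ell_ns=\ell_l$.*

*Proof.* Suppose that this fails for some $m$. If no suitable $s$ exists for a given $n$ and $l$, then none exists for larger $l$. So there is a nondecreasing function $\alpha$, with $\alpha(j)=m$ for $j\le m$, such that for each $n\ge m$ no suitable $s$ exists for $l=\alpha(n+1)$.

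Let $P_n$ corepresent $X\mapsto\operatorname{Nat}_{j\le n}(L_j,L_{\alpha(j)}\odot X)$. Then $P=\operatorname{colim}_nP_n$ corepresents natural transformations indexed by all $j$. Taking the colimit of the universal one, and using the maps $\ell_{\alpha(j)}$, gives $f\colon I\to I\odot P$. As in §6, there are compatible maps $\rho_n\colon P_n\to DL_m\odot L_n$.

For $n\ge m$ and $l=\alpha(n+1)$, let $W_n$ be the pushout of
$$DL_m\odot L_n\longleftarrow DL_l\odot L_n\longrightarrow DL_l\odot I .$$
A map $W_n\to X$ consists of maps $a\colon L_n\to L_m\odot X$ and $b\colon I\to L_l\odot X$, together with a homotopy between the two resulting maps $L_n\to L_l\odot X$. These data give a natural transformation $L_j\to L_{\alpha(j)}\odot X$, using $a$ for $j\le n$ and $b$ for $j>n$. We obtain a map $\omega_n\colon P\to W_n$ with two properties.

- Its restriction to $P_n$ is $\rho_n$ followed by the first leg of the pushout.
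- The map $(I\odot\omega_n)f$ is $(\ell_l\odot W_n)b$, for the universal $b$. Equivalently, it is the image of $y\odot I$ under the second leg, where $y\colon\mathbb 1\to I\odot DL_l$ corresponds to $\ell_l$.

By Lemma 7.1, choose a natural refinement $\Theta$ on the objects $P$, $W_n$ and $DL_l\odot I$, for all $n$ and $l$. Since the unit is compact, $\Theta(f)$ lifts to $\langle P_{n_0}\rangle$ for some $n_0\ge m$. Applying the maps $\rho_n$ to this lift gives maps $\tau_n\colon L_m\to L_n$ for $n\ge n_0$, compatible as $n$ increases.

The shadow $\langle W_n\rangle$ is the pushout of
$$[L_m,L_n]\longleftarrow[L_l,L_n]\longrightarrow[L_l,I].$$
By the first property, $\langle\omega_n\rangle\Theta(f)$ is the image of $\tau_n$. By the second property, naturality and Proposition 3.6, it is also the image of $\ell_l$. Since a pushout in $\mathcal V$ is also a pullback, there is a map $s\colon L_l\to L_n$ with $s\,t_{ml}=\tau_n$ and $\ell_ns=\ell_l$.

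In particular $\ell_n\tau_n=\ell_m$. Since $L_m$ is compact, it follows that $\tau_n=t_{mn}$ for large $n$. For such $n$, the map $s$ contradicts the choice of $\alpha$. ∎

*Proof of Theorem 1.3.* Applying Lemma 7.2 to $L_0$, we find an index $m$ and maps $r_l\colon L_l\to L_m$ with $\ell_mr_l=\ell_l$ for all $l$. Apply the lemma again to this $m$, obtaining $n$.

The difference $r_{l+1}t_{l,l+1}-r_l$ is killed by $\ell_m$. By compactness of $L_l$, it is killed by $t_{ml'}$ for some $l'$. Since $t_{mn}$ factors through $t_{ml'}$, it is killed by $t_{mn}$. Thus the maps $t_{mn}r_l\colon L_l\to L_n$ are compatible. By the Milnor sequence, they are the restrictions of a map $\sigma\colon I\to L_n$.

We have $\ell_n\sigma\ell_l=\ell_l$ for every $l$. For each point $a\in A$, the canonical map $a_!\mathbb 1\to I$ factors through some $L_l$. Hence $\ell_n\sigma$ induces the identity on every fiber of $I$, and so it is an equivalence. Thus $I$ is a retract of the totally dualizable object $L_n$. Its identity is therefore totally nuclear, and $I$ is totally dualizable by Lemma 4.1(2). ∎
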